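\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\kk{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\Sc{\mathscr{S}}
\def\Tc{\mathscr{T}}
\def\Oc{\mathcal{O}}
\def\Vc{\mathcal{V}}
\def\Kc{\mathcal{K}}
\def\Qc{\mathcal{Q}}
\def\Ec{\mathcal{E}}
\def\Jc{\mathcal{J}}
\def\New{\mathrm{N}}
\def\Area{\mathrm{Area}}
\def\Syz{\mathrm{Syz}}
\def\ev{\mathrm{ev}}
\DeclareMathOperator{\coker}{coker}

\title{Small matrix representations for toric parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that a surface in $\PP^3$ parametrized by polynomials with Newton polygon $\New$ is represented by a matrix of linear syzygies with fewer than $\frac54\Area(\New)+12$ rows and at most three more columns than rows, where the area is normalized. For general parametrizations, the matrices of Botbol, Dickenstein and Dohm have about $2\Area(\New)$ rows and $\frac72\Area(\New)$ columns. The reduction comes from requiring the coefficients of the syzygies to vanish at general points, and it needs no assumption on the base points. We then study the case $\Tc=\PP^2$ and show that the constant $\frac54$ is optimal when the space of coefficients is chosen independently of the parametrization.
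\end{abstract}

\section{Introduction}

A rational surface usually enters a geometric computation through a parametrization, while questions such as whether it contains a given point are easier to answer in implicit form. Since the implicit equation is expensive to compute, one often replaces it by a matrix, in the following sense \cite{BD07,BDD09}.

\begin{defn}
A matrix with entries in $\kk[T_1,\ldots,T_4]$ is a \emph{representation matrix} of a surface $\Sc\subset\PP^3$ if its rows are linearly independent at every point outside $\Sc$ and dependent at every point of $\Sc$.
\end{defn}

Such matrices are built from syzygies, following the method of moving planes of \cite{SC95}. Let $f=(f_1:f_2:f_3:f_4)$, with $f_i\in\kk[s,t]$, parametrize $\Sc$, and let $W\subset\kk[s,t]$ be a vector space of finite dimension. Write $\Syz_W$ for the space of forms $\sum h_iT_i$ with $h_i\in W$ and $\sum h_if_i=0$. Expanding a basis of $\Syz_W$ in a basis of $W$ gives the columns of a matrix $M_W$ of linear forms, which has $\dim W$ rows. The cost of every later use of $M_W$ depends on its size, so one wants $W$ to be as small as possible.

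For a plane curve, $M_W$ can be taken square. For surfaces, two lines of work have developed.
\begin{itemize}
\item Quadratic syzygies are added in order to obtain small square matrices, under extra hypotheses; see for instance \cite{CGZ00,KD06}.
\item Only linear syzygies are used, and the matrix is allowed to be rectangular.
\end{itemize}
We follow the second. It was established over $\PP^2$ in \cite{BJ03,BC05}, for bidegree $(d,d)$ in \cite{BD07}, and over toric surfaces by Botbol, Dickenstein and Dohm \cite{BDD09}. Let $\New=d\cdot\New'$ be the Newton polygon of $f$, and let $\Tc$ be the toric surface of $\New'$, with coordinate ring $A$. Their main theorem assumes that the base points are finite in number and locally complete intersections. It states that $W=A_\nu$ gives a representation matrix for $\nu\geq2d-\alpha$, where $\alpha\in\{0,1,2\}$ depends on $\New'$. The greatest common divisor of the maximal minors is then $F^{\deg(f)}$, where $F$ is the implicit equation. Up to boundary terms, this matrix has $2\Area(\New)$ rows. Here and below, $\Area$ is twice the Euclidean area.

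Later work has gone in two directions. Smaller supports were found for special polygons in \cite{Bot11,BD16}; for a rectangle, $\Area(\New)$ rows are enough. On the other hand, Chen and Wang \cite{CW26}, developing an idea of \cite{ZSCC03}, removed the complete intersection hypothesis by taking the coefficients in a suitable ideal. For a parametrization of degree $d$ over $\PP^2$ without base points, where $\Area(\New)=d^2$, the linear matrices of \cite{BJ03,BDD09,CW26} all have $2d^2-d$ rows, and the Pfaffian formula of \cite{ES03} has $2d^2$. Treating the triangle as a degenerate trapezoid, in the spirit of \cite{Bot11,BD16}, lowers this to $\frac12(3d^2-d)$. We know of no smaller general construction with linear entries.

In this paper we show, in characteristic zero, that \emph{every} parametrization admits a subspace $W\subset A_{2d}$ with
\[
\dim W<\tfrac54\Area(\New)+12
\]
such that $M_W$ is a representation matrix and the greatest common divisor of its maximal minors is $F^{\deg(f)}$. We also show that a space $W$ which works for the general parametrization of degree $d$ over $\PP^2$ has
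\[
\dim W\geq\tfrac54d^2-4d^{3/2}.
\]
So $\frac54$ is the best constant for spaces of coefficients which, like $A_\nu$, do not vary with $f$. We do not know whether it can be lowered by adapting $W$ to a general $f$.

The idea is simple. A rectangular representation matrix has spare columns. Requiring the coefficients to vanish at one more point removes one row and three columns, and we show that this can be repeated far beyond the range where the usual vanishing theorems apply. Section~\ref{sec:models} sets up the space of coefficients from which we start. Section~\ref{sec:tools} contains the main technical result, Proposition~\ref{prop:uniform}, an interpolation statement that holds at all points outside $\Sc$ simultaneously. The upper bound is deduced in Section~\ref{sec:matrix} (see Corollary~\ref{cor:main}), and the lower bound is proved in Section~\ref{sec:plane}. We end with examples in Section~\ref{sec:examples} and with some remarks in Section~\ref{sec:final}.

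\section{Toric models}\label{sec:models}

Let $\kk$ be an algebraically closed field of characteristic zero. We assume only that
\begin{itemize}
\item $f$ is generically finite onto its image, a surface $\Sc=\{F=0\}\subset\PP^3$;
\item $f_1,\ldots,f_4$ have no common factor.
\end{itemize}
The polygon $\New$ is the convex hull of the exponents occurring in the $f_i$. We put $\delta=\deg(f)\deg(\Sc)$.

Let $V$ be the space of linear forms in $T_1,\ldots,T_4$. It acts on $\kk[s,t]$ through $T_i\mapsto f_i$. For $p\in\PP^3$, let $V_p\subset V$ be the forms vanishing at $p$. These spaces are the fibres of the bundle $\Vc=\ker(V\otimes\Oc_{\PP^3}\to\Oc_{\PP^3}(1))$.

\begin{lem}\label{lem:coker}
The map $M_W\colon\Syz_W\otimes\Oc\to W\otimes\Oc(1)$ has the same cokernel as the multiplication map $\Vc\otimes W\to\Oc\otimes VW$. In particular, the corank of $M_W(p)$ is $\dim(VW/V_pW)$.
\end{lem}

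\begin{proof}
Both cokernels are the quotient of $V\otimes W\otimes\Oc$ by $\Syz_W\otimes\Oc+\Vc\otimes W$.
\end{proof}

\subsection{The spaces $U_k$}

Let $Y$ be a smooth projective toric surface whose fan refines the normal fan of $\New$, and let $L_Y$ be the nef divisor with polygon $\New$. The $f_i$ are sections of $L_Y$ with finitely many common zeros. Resolve these base points by a sequence of blow-ups $\sigma\colon X\to Y$, with multiplicities $n_i\geq1$ and total exceptional divisors $E_i$. Then $f$ becomes a morphism $\phi\colon X\to\PP^3$, given by the divisor
\[
L=\sigma^*L_Y-\sum n_iE_i,\qquad\text{with}\qquad \delta=L^2=\Area(\New)-\sum n_i^2 .
\]

Let $b$ be the lattice perimeter of $\New$. Choose an edge of smallest lattice length $\lambda$, let $G_Y\simeq\PP^1$ be the corresponding toric curve, and put $G=\sigma^*G_Y$. Then $G\cdot L=\lambda$ and $1\leq\lambda\leq b/3$. We define
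\[
U_k=H^0(X,K_X+G+kL),\qquad m=\frac{\Area(\New)-b}{2}+\lambda-\sum\binom{n_i}{2}.
\]
Since $b\geq3$, we have
\begin{equation}\label{eq:bounds}
\delta\leq\Area(\New),\qquad m\leq\frac{\Area(\New)-1}{2}.
\end{equation}

For $k\geq1$ we regard $U_k$ as a space of polynomials. They are supported in the interior of $k\New$ together with the relative interior of the chosen edge, and they satisfy the adjoint conditions of order $kn_i-1$ at the base points. In particular $U_2\subset A_{2d}$. Leaving out edges of the polygon is a device of \cite{KD06}, and imposing conditions at the base points is the approach of \cite{ZSCC03,CW26}.

A general plane section $C\in|L|$ is smooth and connected, by Bertini's theorem. If $\gamma$ is its genus, adjunction gives $m=\gamma-1+\lambda$.

\begin{lem}\label{lem:U}
\begin{enumerate}
\item[(i)] We have $U_0=0$, and $U_1,U_2,U_3$ have dimensions $m$, $\delta+2m$, $3\delta+3m$. Restriction gives an isomorphism $U_1\simeq H^0(C,K_C+G)$.
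\item[(ii)] We have $VU_2=U_3$ and $\coker M_{U_2}\simeq\phi_*\Oc_X(K_X+G+3L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D_k=K_X+G+kL$. Since $G_Y\simeq\PP^1$ and $Y$ is rational, all cohomology groups of $\Oc_Y(-G_Y)$ vanish. The same then holds for $\Oc_X(-G)$ and, by Serre duality, for $\Oc_X(D_0)$. For $k\geq1$ consider
\[
0\to\Oc_X(D_{k-1})\to\Oc_X(D_k)\to\Oc_C(K_C+G+(k-1)L)\to0 .
\]
The last sheaf has degree greater than $2\gamma-2$, so it has no $H^1$ and has $m+(k-1)\delta$ sections. By induction, $\Oc_X(D_k)$ has no higher cohomology for $k\geq0$, and (i) follows.

Taking $k$ large in the Leray spectral sequence shows that the higher direct images of $\Oc_X(D_0)$ under $\phi$ vanish. Hence $\phi_*\Oc_X(D_2)$ is $0$-regular in the sense of Castelnuovo and Mumford. Therefore the module $\bigoplus_{k\geq2}U_k$ is generated by $U_2$ with linear relations \cite{EG84}, which is (ii).
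\end{proof}

\section{Interpolation tools}\label{sec:tools}

In this section we assume $\deg(\Sc)\geq2$ and $m\geq1$, and we put
\begin{equation}\label{eq:J}
J=m+\min\left\{\left\lfloor\frac m2\right\rfloor,\left\lfloor\frac{\delta-\deg(f)}2\right\rfloor\right\}.
\end{equation}
Let $X^\circ$ be the set of points $x$ of the torus at which the $f_i$ do not all vanish and the evaluation $\ev_x\in U_1^*$ is nonzero. We write $V_x$ for $V_{\phi(x)}$. For $p\neq\phi(x)$, consider the two-dimensional space
\[
\Pi_x=(V_p\cap V_x)\otimes\ev_x\ \subset\ V_p\otimes U_1^* .
\]

\begin{defn}
A tuple $(x_1,\ldots,x_k)$ of points of $X^\circ$ with $\phi(x_i)\neq p$ is \emph{$p$-independent} if the sum $\Pi_{x_1}+\cdots+\Pi_{x_k}$ is direct.
\end{defn}

\subsection{Independence at one point}

We first need a fact about families of planes, of the kind familiar from the study of secant varieties.

\begin{lem}\label{lem:planes}
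Let $(\Pi_x)$ be an irreducible algebraic family of two-dimensional subspaces spanning a vector space $E$, and let $k\geq1$ with $\dim E\geq2k+2$. Suppose that $k$ general members are independent and that $k+1$ general members are not. Then there is a rational family of one-dimensional subspaces $a(x)\subset\Pi_x$ whose span has dimension at most $k$.
\end{lem}

\begin{proof}
Take general $x_0,\ldots,x_k$. The space $\Pi_{x_0}$ is not contained in the sum of the others, because the family spans $E$. So there is exactly one relation $c_0+\cdots+c_k=0$ with $c_i\in\Pi_{x_i}$, up to a scalar, and all the $c_i$ are nonzero. The line $\kk c_0$ depends rationally on $x_0,\ldots,x_k$, and symmetrically on $x_1,\ldots,x_k$.

Fix $x_2,\ldots,x_k$ and pass to $\bar E=E/\sum_{i\geq2}\Pi_{x_i}$, which has dimension at least $4$. The images of the general $\Pi_x$ are lines in $\PP(\bar E)$ that span it and meet pairwise. An irreducible family of pairwise meeting lines is either coplanar or concurrent, so these lines pass through one point. The image of $c_0$ represents this point. Hence $\kk c_0$ does not depend on $x_1$, and by symmetry it depends only on $x_0$. Call it $a(x_0)$.

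Now $\kk c_i=a(x_i)$ for every $i$, so $k+1$ general lines $a(x)$ are dependent. As the family is irreducible, its span has dimension at most $k$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $p$ be any point outside $\Sc$, or a general point of $\Sc$. Then $J$ general points of $X^\circ$ are $p$-independent.
\end{prop}

\begin{proof}
Let $g_1,g_2,g_3$ be a basis of $V_p$, viewed as sections of $L$. They have finitely many common zeros on $X$. The map $\psi=(g_1:g_2:g_3)$ to $\PP^2$ has degree $e=\delta$ if $p\notin\Sc$, and $e=\delta-\deg(f)>0$ if $p\in\Sc$.

A linear form on $V_p\otimes U_1^*$ is a triple $(h_1,h_2,h_3)\in U_1^3$. It vanishes on every $\Pi_x$ exactly when $h_i=ug_i$ for a rational section $u$ of $K_X+G$. Such a $u$ is regular outside a finite set, so $u\in U_0=0$. Thus the $\Pi_x$ span $V_p\otimes U_1^*$, which has dimension $3m\geq2J$.

Suppose the statement is false, and apply Lemma~\ref{lem:planes} with the largest $k$ for which $k$ general points are $p$-independent. We obtain rational functions $a_1,a_2,a_3$, not all zero, such that $\sum a_ig_i=0$ and such that the space
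\[
S=a_1U_1+a_2U_1+a_3U_1
\]
has dimension at most $k<J$. Indeed, $\dim S$ is the dimension of the span of the vectors $\bigl(\sum a_i(x)g_i\bigr)\otimes\ev_x$. We show that $\dim S\geq J$.

Take a general $y\in\kk^3$ and let $\Phi=\psi^{-1}([y])$. This set consists of $e$ points, at each of which the $a_i$ are regular and not all zero. The function $a_y=\sum y_ia_i$ is nonzero and vanishes on $\Phi$, while some linear combination $a'$ of the $a_i$ vanishes nowhere on $\Phi$. So the restriction of $S$ to $\Phi$ kills $a_yU_1$, and it has rank $\kappa$ on $a'U_1$, where $\kappa$ is the number of conditions that $\Phi$ imposes on $U_1$. Hence $\dim S\geq m+\kappa$.

The set $\Phi$ lies on a general member $C$ of the net $V_p$. This curve is smooth and connected: for $p\notin\Sc$ by Bertini's theorem, and for general $p\in\Sc$ because it is a general plane section. By Lemma~\ref{lem:U}(i),
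\[
\kappa=m-h^0(C,K_C+G-\Phi).
\]
If the last term is zero, then $\kappa=m$. Otherwise $\Phi-G$ is special, and Clifford's theorem gives $h^0(C,\Phi-G)\leq(e+1)/2$. By Riemann--Roch we then have $\kappa=e-h^0(C,\Phi-G)\geq\lfloor e/2\rfloor$. In both cases $\dim S\geq J$, a contradiction.
\end{proof}

\subsection{Independence at all points}

The tuples in Proposition~\ref{prop:fixed} are general with respect to $p$. We need one tuple that works for every $p\notin\Sc$, and we get it by a counting argument. The next lemma is a form of the bound on zero patterns in \cite{He83}.

\begin{lem}\label{lem:patterns}
Let $B\subset\PP^n$ be an irreducible variety of degree $e$ and dimension at most $k$, and let $\Lambda_1,\ldots,\Lambda_J$ be linear subspaces. As $z$ runs over $B$, the set $\{i:z\in\Lambda_i\}$ takes at most $e\sum_{i\leq k}\binom Ji$ values.
\end{lem}

\begin{proof}
We use induction on $J$. The case $J=0$ is clear, and if $B\subset\Lambda_J$ we may forget $\Lambda_J$. Otherwise, choose a hyperplane $H\supset\Lambda_J$ not containing $B$. At most $e\sum_{i\leq k}\binom{J-1}i$ of the sets omit the index $J$. The others come from $B\cap H$, whose components have dimension at most $k-1$ and total degree at most $e$. There are at most $e\sum_{i\leq k-1}\binom{J-1}i$ of these, and we add the two bounds.
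\end{proof}

\begin{prop}\label{prop:uniform}
Let $j=\max\{m,J-11\}$. A general $j$-tuple of points of $X^\circ$ is $p$-independent for every $p\notin\Sc$.
\end{prop}

\begin{proof}
Call a tuple \emph{bad} if it fails to be $p$-independent for some $p\notin\Sc$. The bad $k$-tuples form a constructible set. Suppose that this set is dense for some $k\leq J$, since otherwise there is nothing to prove, and take the least such $k$. The evaluations at $m$ general points are linearly independent, so $k>m$. It remains to prove that $J-k\leq10$.

Fix a general tuple $(x_1,\ldots,x_J)$ and put
\[
R=\Bigl\{(c_i)\in\bigoplus_iV_{x_i}:\ \sum_ic_i\otimes\ev_{x_i}=0\Bigr\},
\]
\[
B=\bigl\{(p,[c])\in(\PP^3\setminus\Sc)\times\PP(R):\ c_i(p)=0\text{ for all }i\bigr\}.
\]
The fibre of $B$ over $p$ is the projectivized space of relations among the $\Pi_{x_i}$.

\emph{The degree of $B$.} Fix $p_0\notin\Sc$. By Proposition~\ref{prop:fixed}, the map $c\mapsto(c_i(p_0))_i$ is injective on $R$. Its image lies in the space of relations among the $\ev_{x_i}$. Hence $\dim R\leq J-m\leq J/3$. Now $B$ is open in a linear section of the Segre variety $\PP^3\times\PP(R)$. By B\'ezout's theorem, the degrees of the components of its closure add up to at most
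\[
\binom{\dim R+2}{3}\leq\frac{(J+3)^3}{162}.
\]

\emph{The dimension of $B$.} Fix $p\notin\Sc$ and $l\geq1$, and let $\Theta\subset(X^\circ)^J$ be irreducible of codimension less than $l$. Choose a transcendence basis of $\kk(\Theta)$ among the $2J$ coordinates. It omits at most $l-1$ of them, so the projection of $\Theta$ which forgets a suitable set of at most $l-1$ points is dominant. By Proposition~\ref{prop:fixed}, a general tuple of $\Theta$ therefore has at most $2l-2$ independent relations.

So, for each $p$, the tuples with at least $2l-1$ independent relations have codimension at least $l$. For our general tuple, it follows that the points $p$ with at least $2l-1$ independent relations form a set of dimension at most $3-l$, which is empty for $l\geq4$. Thus
\[
\dim B\leq\max_{1\leq l\leq3}\bigl((3-l)+(2l-1)\bigr)=5 .
\]

\emph{The count.} Every subtuple of length $k$ is bad, and no shorter one is. So every $k$-element subset of $\{1,\ldots,J\}$ equals $\{i:c_i\neq0\}$ for some point of $B$. Each condition $c_i=0$ is linear in the Segre embedding, and Lemma~\ref{lem:patterns} gives
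\[
\binom J{J-k}\leq\frac{(J+3)^3}{162}\sum_{i\leq5}\binom Ji .
\]
Suppose $J-k\geq11$. Since $J-k<J/3$, we have $J\geq34$. The left side is then at least $\binom J{11}$, and the sum on the right is at most $2\binom J5$. We get
\[
\frac{(J-5)(J-6)\cdots(J-10)}{(J+3)^3}\leq\frac{11!}{5!\cdot81}<4107 .
\]
The left side increases with $J$ and exceeds $6752$ for $J=34$. This is a contradiction.
\end{proof}

\section{The representation matrix}\label{sec:matrix}

We can now cut down the space $U_2$.

\begin{thm}\label{thm:main}
Suppose $\deg(\Sc)\geq2$. Let $J$ be given by \eqref{eq:J} and let $j=\max\{m,J-11\}$. For a general set $Z$ of $j$ points of the torus, put
\[
W=\{u\in U_2:\ u|_Z=0\}.
\]
Then $M_W$ is a representation matrix of $\Sc$, and the greatest common divisor of its maximal minors is $F^{\deg(f)}$. It has $r=\delta+2m-j$ rows and $r+3m-2j$ columns.
\end{thm}

\begin{proof}
If $m=0$, then $Z$ is empty and Lemma~\ref{lem:U} applies directly. Assume $m\geq1$ and fix a general point $p_1\in\Sc$. By Propositions~\ref{prop:fixed} and~\ref{prop:uniform}, $Z$ is $p$-independent for $p=p_1$ and for all $p\notin\Sc$.

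Since $j\leq\dim U_2$, the set $Z$ imposes independent conditions on $U_2$, hence also on $U_3$. Let $W'\subset U_3$ be the elements vanishing on $Z$. We have a commutative diagram with exact rows, whose vertical maps are multiplications:
\[
\begin{array}{ccccccccc}
0&\to&\Vc\otimes W&\to&\Vc\otimes U_2&\to&\Vc\otimes\kk^Z&\to&0\\[2pt]
&&\downarrow{\scriptstyle\partial_W}&&\downarrow{\scriptstyle\partial_U}&&\downarrow{\scriptstyle\partial_Z}&&\\[2pt]
0&\to&\Oc\otimes W'&\to&\Oc\otimes U_3&\to&\Oc\otimes\kk^Z&\to&0 .
\end{array}
\]
Away from $\phi(Z)$, the map $\partial_Z$ is surjective, and its kernel is a vector bundle with fibre $\bigoplus_{x\in Z}(V_p\cap V_x)$ at $p$.

The Koszul map $\bigwedge^2\Vc\otimes U_1\to\Vc\otimes U_2$ has its image in $\ker\partial_U$. Its composite with $\ker\partial_U\to\ker\partial_Z$ is given at $p$ by
\[
(v\wedge v')\otimes u\longmapsto\bigl(u(x)\,(v(x)v'-v'(x)v)\bigr)_{x\in Z}.
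\]
Identify $(\bigwedge^2V_p)^*$ with $V_p$ by the wedge product. The transpose of this map then becomes the sum map $\bigoplus_{x\in Z}\Pi_x\to V_p\otimes U_1^*$. So if $Z$ is $p$-independent, then $\ker\partial_U\to\ker\partial_Z$ is surjective near $p$. By the snake lemma,
\[
\coker\partial_W\simeq\coker\partial_U\simeq\phi_*\Oc_X(K_X+G+3L)\qquad\text{near }p,
\]
where the second isomorphism comes from Lemmas~\ref{lem:coker} and~\ref{lem:U}.

For $p\notin\Sc$ this says that $V_pW=W'$. In particular $VW=W'$, so $\coker\partial_W=\coker M_W$ by Lemma~\ref{lem:coker}. This sheaf vanishes outside $\Sc$. Taking $p=p_1$, we see that it has length $\deg(f)$ at the generic point of $\Sc$. Its support is closed, so it equals $\Sc$, and $M_W$ is a representation matrix.

The multiplicity of a prime factor in the greatest common divisor of the maximal minors is the length of the cokernel at that prime. So the greatest common divisor is $F^{\deg(f)}$. Finally, $\dim W=r$ and
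\[
\dim\Syz_W=4r-(3\delta+3m-j)=r+3m-2j .\qedhere
\]
\end{proof}

The following consequence is the main result of the paper.

\begin{cor}\label{cor:main}
Let $f$ be any parametrization with Newton polygon $\New$. There is a space $W$ of polynomials supported in $2\New$, of dimension
\[
r<\tfrac54\Area(\New)+12,
\]
such that $M_W$ is a representation matrix of $\Sc$ and the greatest common divisor of its maximal minors is $F^{\deg(f)}$. If $M_W$ has more than $r+3$ columns, both properties are kept when we replace the columns by $r+3$ general linear combinations of them.
\end{cor}

\begin{proof}
Suppose first that $\Sc$ is a plane. By Lemma~\ref{lem:U}(ii), $U_2$ spans $\kk(s,t)$ over the function field of $\Sc$. Let $W$ be spanned by a basis extracted from $U_2$. Then $r=\delta$, and $M_W$ is $F$ times the identity matrix.

Otherwise take $W$ as in Theorem~\ref{thm:main}. We have $\delta-\deg(f)\geq\delta/2$, so
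\[
r\leq\delta+2m-J+11\leq\max\left\{\delta+\frac{m+1}2,\ \frac34\delta+m+\frac12\right\}+11 .
\]
By \eqref{eq:bounds}, the maximum is at most $\frac54\Area(\New)+\frac14$.

For $p\notin\Sc$, the subspaces of $\Syz_W$ of dimension $r+3$ on which $M_W(p)$ is not surjective have codimension $4$ in the Grassmannian. Since $p$ varies in dimension $3$, a general subspace works for all $p\notin\Sc$. By the Cauchy--Binet formula, a general combination of the columns also preserves the least power of $F$ occurring in a maximal minor.
\end{proof}

Since $W\subset A_{2d}$, our matrix is a submatrix of the matrix of \cite{BDD09} in degree $2d$, for a suitable choice of bases.

\section{The special case $\Tc=\PP^2$}\label{sec:plane}

We now consider quadruples $f$ of polynomials of degree at most $d$, with $d\geq2$. The spaces $A_\nu$ depend only on $d$. The next definition describes all spaces of coefficients that share this feature.

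\begin{defn}
A nonzero space $W\subset\kk[s,t]$ of finite dimension is \emph{$d$-universal} if the rows of $M_W$ are generically independent for a Zariski dense set of quadruples $f$ of degree at most $d$.
\end{defn}

A general $f$ has no base points on $\PP^2$. Then $\delta=d^2$ and $m=\binom d2$, and up to a monomial factor $U_2$ is the space of all polynomials of degree at most $2d-2$. The conclusion of Theorem~\ref{thm:main} is a constructible condition on $(f,Z)$, so one general $Z$ serves for all general $f$. This gives the following.

\begin{cor}\label{cor:universal}
There is a $d$-universal space $W$ with $\dim W\leq d^2+\lceil d(d-1)/4\rceil+11$. For general $f$, the matrix $M_W$ represents $\Sc$.
\end{cor}

We show that this is asymptotically optimal. Let $A=\kk[x,y,z]$. After homogenizing and removing a common factor, neither of which changes $M_W$, we may assume that $W\subset A_\nu$ generates an ideal sheaf $\Jc$ of finite colength on $\PP^2$.

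\begin{lem}\label{lem:universal}
If $W$ is $d$-universal, then $A_dW=V_0W$ for some $V_0\subset A_d$ of dimension $3$, and $\nu\geq2d-2$.
\end{lem}

\begin{proof}
Let $\Omega$ be the constructible set of quadruples with $f_4W\subset f_1W+f_2W+f_3W$. If the rows of $M_W$ are generically independent for $f$, then by Lemma~\ref{lem:coker} a general $\mathrm{GL}_4$-translate of $f$ lies in $\Omega$. So $\Omega$ is dense. For general $(f_1,f_2,f_3)$, the admissible $f_4$ form a dense linear subspace of $A_d$, which must be $A_d$ itself. Take $V_0=\langle f_1,f_2,f_3\rangle$.

The net $V_0$ defines a finite morphism $\psi\colon\PP^2\to\PP^2$. For large $k$ we have $V_0^kW=A_{kd}W=H^0(\Jc(\nu+kd))$, so $\psi_*\Jc(\nu)$ is globally generated. Since $H^2(\Oc(-2))=0$, we get
\[
H^2(\Oc(\nu-2d))=H^2(\Jc(\nu-2d))=0,
\]
that is, $\nu\geq2d-2$.
\end{proof}

We use three facts about a torsion-free sheaf $\Ec$ on $\PP^2$, whose restriction to a general line $\ell$ is $\bigoplus_k\Oc_\ell(q_k)$ with $q_1\geq q_2\geq\cdots$.
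\begin{enumerate}
\item[(a)] $h^0(\Ec)\leq\sum_{q_k\geq0}\binom{q_k+2}{2}$.
\item[(b)] For every subspace $S\subset H^0(\Ec)$, we have $\dim A_dS\geq\dim S+\sum_{i=1}^d\dim(A_iS)|_\ell$.
\item[(c)] If $q_k\geq q_{k+1}+2$, then $\Ec$ has a saturated subsheaf whose restriction to a general line is $\Oc_\ell(q_1)\oplus\cdots\oplus\Oc_\ell(q_k)$.
\end{enumerate}
The first two follow from the sequences $0\to\Ec(i-1)\to\Ec(i)\to\Ec(i)|_\ell\to0$. The third is the Grauert--M\"ulich--Spindler theorem \cite[Ch.~II, Th.~2.1.4]{OSS80}, applied to the double dual of $\Ec$.

\begin{thm}\label{thm:lower}
Every $d$-universal space $W$ satisfies $\dim W\geq\frac54d^2-4d^{3/2}$.
\end{thm}

\begin{proof}
The bound is negative for $d\leq10$, so assume $d\geq11$. Put $r=\dim W$ and $n=\lceil2\sqrt d\rceil\leq d$.

Let $\Kc$ be the kernel of $W\otimes\Oc\to\Jc(\nu)$. On a general line $\ell$, it is the sum of a trivial bundle and of line bundles $\Oc_\ell(-\mu_k)$, with $\mu_k\geq1$ and $\sum\mu_k=\nu$. Counting sections of $\Kc(i)|_\ell$ gives
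\[
w(i):=\dim(A_iW)|_\ell=i+1+\sum_k\min\{\mu_k,i+1\}.
\]
We claim that
\begin{equation}\label{eq:claim}
w(i)\geq i+2d-2n\qquad\text{for }i\geq n .
\end{equation}
Let $\tau$ be the least positive integer that is not among the $\mu_k$. If $\tau>n$, then $w(i)\geq i+n(n+1)/2\geq i+2d$, and the claim holds. So assume $\tau\leq n$, and put $\nu'=\sum_{\mu_k<\tau}\mu_k$. Since $w(i)\geq i+1+\nu'$ for $i\geq n$, it is enough to prove that
\begin{equation}\label{eq:nuprime}
\nu'\geq2d-2\tau-1 .
\end{equation}

By (c), there is a saturated subsheaf $\Kc'\subset\Kc$ which restricts on $\ell$ to the summands of degree greater than $-\tau$. Put $\Kc''=\Kc/\Kc'$ and $\Qc=(W\otimes\Oc)/\Kc'$. These sheaves are torsion-free, and there is an exact sequence
\[
0\to\Kc''\to\Qc\to\Jc(\nu)\to0 .
\]
Let $\rho$ be the rank of $\Qc$ and let $q_1\geq\cdots\geq q_\rho\geq0$ be its splitting type, so that $\sum q_k=\nu'$. If $\rho=1$, then $\nu'=\nu$ and \eqref{eq:nuprime} follows from Lemma~\ref{lem:universal}. Assume $\rho\geq2$.

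Let $\Qc'$ be either $\Qc$ itself or, if $q_1\geq q_2+2$, the quotient of $\Qc$ by the subsheaf of rank one given by (c). Its rank $\rho'$ is at least $\rho-1$. Let $S\subset H^0(\Qc')$ be the image of $W$.

The equality $A_dW=V_0W$ holds in $H^0(\Jc(\nu+d))$. Hence $A_dS$ is contained in the sum of $V_0S$ and the image of $H^0(\Kc''(d))$. The sheaf $\Kc''$ has rank $\rho-1$, and its splitting degrees are at most $-\tau-1$. So (a) gives
\[
\dim A_dS\leq3\dim S+\rho'\binom{d-\tau+1}{2}.
\]
On the other hand, for $i\geq\tau$ we have $H^1(\Kc'(i)|_\ell)=0$, so $A_iS$ restricts onto $H^0(\Qc'(i)|_\ell)$. In the next two formulas, $k$ runs over the $\rho'$ summands of $\Qc'|_\ell$. By (b),
\[
2\dim S\geq\sum_k\left(\sum_{i=\tau}^d(q_k+1+i)-\binom{d-\tau+1}{2}\right)=\sum_k(d-\tau+1)(q_k+1+\tau).
\]
By (a),
\[
2\dim S\leq\sum_k(q_k+1)(q_k+2)\leq\sum_k(q_k+1)(q_k+1+\tau).
\]
So the largest splitting degree of $\Qc'$ is at least $d-\tau$.

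Taking $\Qc'=\Qc$ gives $q_1\geq d-\tau$. If $q_1\geq q_2+2$, the other choice of $\Qc'$ gives $q_2\geq d-\tau$. If not, then $q_2\geq q_1-1\geq d-\tau-1$. This proves \eqref{eq:nuprime}, and with it \eqref{eq:claim}.

Finally, $\dim A_dW\leq3r$ by Lemma~\ref{lem:universal}. Using (b), \eqref{eq:claim} and $n\leq2\sqrt d+1$, we obtain
\[
2r\geq\sum_{i=n}^d(i+2d-2n)=(d-n+1)\,\frac{5d-3n}{2}\geq(d-2\sqrt d)\,\frac{5d-6\sqrt d-3}{2}\geq\frac52d^2-8d^{3/2}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

The sizes of our matrices below are computed from the formulas of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\begin{exmp}
The first two examples of \cite[Section~6]{BDD09}, which come from \cite{KD06}, are quintic surfaces. Their polygon has vertices $(0,0)$, $(2,1)$, $(2,3)$, $(1,3)$, $(0,2)$, so $\Area(\New)=9$, $b=7$ and $\lambda=1$. There is a double base point at $(1,1)$, which gives $\delta=5$ and $m=j=1$. Both surfaces are represented by $6\times7$ matrices. The matrices in \cite{BDD09} have sizes $9\times14$ and $9\times13$, and the second one carries an extraneous factor.
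\end{exmp}

\begin{exmp}
The fourth example there is
\[
f=(st^6+2:\ st^5-3st^3:\ st^4+5s^2t^6:\ 2+s^2t^6).
\]
It has no base points on its toric surface, and $\Area(\New)=6$, $b=4$, $\lambda=1$. So $\delta=6$ and $m=j=2$, and we obtain an $8\times10$ matrix. The smallest matrix found in \cite{BDD09} has size $12\times19$.
\end{exmp}

\begin{exmp}
For parametrizations of degree $d$ over $\PP^2$ without base points, the sizes compare as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$d$&$3$&$5$&$10$&$20$&$50$\\\hline
$W=A_{2d-2}$&$15\times24$&$45\times75$&$190\times325$&$780\times1350$&$4950\times8625$\\
Corollary~\ref{cor:main}&$12\times15$&$35\times38$&$134\times137$&$506\times509$&$3124\times3127$
\end{tabular}
\end{center}
\end{exmp}

\section{Final remarks}\label{sec:final}

Corollary~\ref{cor:universal} and Theorem~\ref{thm:lower} show that the least dimension of a $d$-universal space is $\frac54d^2+O(d^{3/2})$. The construction has the following advantages.
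\begin{itemize}
\item The bound holds for every polygon and for arbitrary base points.
\item The entries are still linear, and the matrix is almost square.
\item Without base points, the only additional work is the evaluation of monomials at general points.
\end{itemize}
It also has limitations.
\begin{itemize}
\item Our proofs use characteristic zero, whereas \cite{BDD09} works over any field.
\item In the presence of base points, one has to compute the adjoint conditions that define $U_2$.
\item The bound is uniform and need not be the best one for a particular map. Smaller matrices can be had for rectangles \cite{Bot11}, and for suitable configurations of many base points through the refined degree bounds of \cite{BC05,BDD09}.
\end{itemize}

One question remains open. Theorem~\ref{thm:lower} does not apply to a space $W$ chosen separately for each $f$. For such spaces, the only lower bound we have is the obvious one, $\dim W\geq\delta$, which holds whenever the greatest common divisor of the maximal minors is $F^{\deg(f)}$. For a general parametrization of degree $d$ over $\PP^2$, the least number of rows therefore lies between $d^2$ and $\frac54d^2+12$. We have not determined whether the upper bound is asymptotically sharp in this wider class.

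\end{document}
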